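\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\fp}{(-\Delta_p)^s}
\newcommand{\na}{\nabla}
\newcommand{\tail}{L^{p-1}_{sp}(\Rn)}
\newcommand{\dy}{\,{\rm d}y}

\title[Sharp Liouville property with gradient nonlinearity]{The sharp Liouville
theorem for supersolutions of fractional $p$-Laplacian equations with gradient
nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $t,m\geq 0$ and $\lambda>0$ for which the inequality
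$$\fp u\geq \lambda u^t|\na u|^m\quad\text{in }\;\Rn,\; N>sp,$$
has only constant nonnegative viscosity solutions. For $(t,m)\neq(p-1-sp,sp)$,
this happens if and only if
$$m\leq sp\quad\text{and}\quad t(N-sp)+m(N-sp+p-1)\leq N(p-1).$$
At the remaining point the answer depends on $\lambda$, and we find the exact
threshold. For $t=0<m$ we also decide when the sign condition on $u$ can be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find the exact range of parameters in which the
inequality
\begin{equation}\label{E}
\fp u\geq \lambda\, u^t|\na u|^m\quad\text{in }\;\Rn
\end{equation}
has the \emph{Liouville property}, meaning that all its nonnegative viscosity
solutions are constant. Throughout, $0<s<1<p<\infty$, $N\geq1$, $N>sp$,
$\lambda>0$, $t,m\geq0$, and $0^0=1$. The main result reads as follows.

\begin{thm}\label{T1}
Let $(t,m)\neq(p-1-sp,sp)$. Then \eqref{E} has the Liouville property if and
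only if
\begin{equation}\label{range}
m\leq sp\quad\text{and}\quad t(N-sp)+m(N-sp+p-1)\leq N(p-1).
\end{equation}
When \eqref{range} fails, \eqref{E} has a nonconstant solution which is
positive, bounded and of class $C^\infty$.
\end{thm}

The operator in \eqref{E} is the fractional $p$-Laplacian,
$$\fp u(x)={\rm PV}\int_{\Rn}J_p(u(x)-u(y))\frac{\dy}{|x-y|^{N+sp}},
\qquad J_p(\tau)=|\tau|^{p-2}\tau .$$
We write $a=\frac{N-sp}{p-1}$ for the decay rate of its fundamental solution,
and define $C(\theta)$ by
\begin{equation}\label{power}
\fp |x|^{-\theta}=C(\theta)\,|x|^{-\theta(p-1)-sp}\quad\text{for }x\neq0,
\qquad -\tfrac{sp}{p-1}<\theta<\tfrac{N}{p-1}.
\end{equation}
The pair left out of Theorem~\ref{T1} occurs only when $sp\leq p-1$, and it
gives equality in both parts of \eqref{range}. At this pair \eqref{E} is
invariant under dilations and under multiplication by positive constants, so
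$\lambda$ cannot be scaled away.

\begin{thm}\label{T2}
Let $sp\leq p-1$ and $(t,m)=(p-1-sp,sp)$. Set
$$\lambda_*=\sup_{0<\theta<a}\theta^{-sp}\,C(\theta).$$
Then $0<\lambda_*<\infty$, and the following hold.
\begin{itemize}
\item[(i)] For $sp<p-1$, \eqref{E} has the Liouville property if and only if
$\lambda>\lambda_*$.
\item[(ii)] For $sp=p-1$, \eqref{E} has the Liouville property if and only if
$\lambda\geq\lambda_*$.
\end{itemize}
\end{thm}

For $t=0$ the inequality makes sense for functions of either sign. The next
result imposes no bound on $u$ beyond the tail condition in
Definition~\ref{Def}.

\begin{thm}\label{T3}
Let $m>0$. All viscosity solutions $u:\Rn\to\R$ of
\begin{equation}\label{HJ}
\fp u\geq\lambda|\na u|^m\quad\text{in }\;\Rn
\end{equation}
are constant if and only if
\begin{equation}\label{rangeHJ}
sp>p-1\quad\text{and}\quad m\leq\frac{N(p-1)}{N-sp+p-1}.
\end{equation}
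\end{thm}

\begin{rem}
The closest earlier result is due to Bhakta, Biswas and Sen
\cite[Theorem~1.1]{BBS}. For $N\geq 2$ and $\lambda=1$ they prove the Liouville
property when
\begin{equation}\label{sub}
t(N-sp)+m(N-sp+p-1)<N(p-1),
\end{equation}
provided that $m\leq p-1<sp$ or $m<sp\leq p-1$. Their Remark~1.3 raises three
questions, which the theorems above answer.
\begin{itemize}
\item[(a)] \emph{Is \eqref{sub} alone sufficient?} It is when $sp\geq p-1$,
since it then forces $m<sp$. It is not when $sp<p-1$. In that case \eqref{sub}
allows $m>sp$, where nonconstant solutions exist.
\item[(b)] \emph{What happens in the case of equality in \eqref{sub}?} The
Liouville property holds if $m<sp$, fails if $m>sp$, and depends on $\lambda$
if $m=sp$.
\item[(c)] \emph{Is a lower bound on $u$ needed when $t=0$?} For $m>0$ it can
be dropped if $sp>p-1$. If $sp\leq p-1$, there are solutions unbounded from
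below for every $m>0$.
\end{itemize}
\end{rem}

\begin{rem}
For $m=0$, Theorem~\ref{T1} says that $\fp u\geq u^t$ has no positive viscosity
solution exactly when $t\leq\frac{N(p-1)}{N-sp}$. Away from the endpoint this
is due to Del Pezzo and Quaas \cite{DPQ}. The endpoint is addressed for weak
supersolutions by Liu \cite{Liu}. However, Del Pezzo, Pichucho and Quaas
\cite[Remark~5.11]{DPPQ} question one step of that argument and list the
endpoint as open. Our proof includes the endpoint and does not use \cite{Liu}.
As for the assumption $N>sp$, it is shown in \cite{DPQ} that for
$2\leq N\leq sp$ even $\fp u\geq0$ has only constant nonnegative solutions.
\end{rem}

The local counterpart of \eqref{E}, with $s=1$, is well understood. We refer to
Mitidieri and Pohozaev \cite{MP} and to \cite{BGV,CHZ,SXX} for nonnegative
solutions, to \cite{BBF,Gof} for the Hamilton--Jacobi case $t=0$, and to
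\cite{CG} for a survey. When $s=1$ and $N>p$, the second condition in
\eqref{range} implies $m<p$. The separate obstruction $m\leq sp$ and the
threshold of Theorem~\ref{T2} therefore appear only for nonlocal operators.

In the nonlocal setting without gradient terms, the maximum principle method of
Cutr\`i and Leoni \cite{CL} was extended to integral operators by Felmer and
Quaas \cite{FQ}, and to the fractional $p$-Laplacian in \cite{DPQ,DPPQ}. Sharp
results for linear operators can be found in \cite{KL,Dich}. Liouville theorems
for nonlocal \emph{equations} with gradient terms are obtained in
\cite{BQT,BST}. For the inequality \eqref{E} with $m>0$, we are not aware of
any result beyond \cite{BBS}.

Two obstacles limit the method of \cite{BBS}, which improves a lower bound
$u\gtrsim|x|^{-\theta}$ in finitely many steps and then compares $u$ with
$-\eta|x|^\gamma$ for small $\eta$. First, a small multiple of a subsolution
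need not be a subsolution when $m>p-1$. Second, the iteration does not start
when equality holds in \eqref{sub}.

Our proof of Theorem~\ref{T1} uses the same power functions, but no iteration.
Suppose that a radially decreasing function $\psi$, shifted by a constant,
touches $u$ from below at $x_0$. A Hadamard type estimate gives
$$u(x_0)\gtrsim\psi(x_0/2)-\psi(x_0),$$
so the factor $u^t$ is controlled by the barrier alone. We then use the single
barrier
$$\varepsilon|x|^{-\theta}-\eta|x|^\gamma,$$
modified near the origin, with $\varepsilon$ fixed and $\eta\to0$. Since
$C(a)=0$, taking $\theta<a$ close to $a$ prevents the contact points from
staying bounded, even in the critical case. Far away, the first term keeps the
gradient of the barrier from degenerating as $\eta\to0$, and this removes the
restriction $m\leq p-1$. The choice of $\theta$ is related to the treatment of
critical exponents through Hardy potentials for local operators, see for
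instance \cite{LLM}. Theorem~\ref{T2} requires exact constants and is proved by
a continuity argument in $\theta$. Theorem~\ref{T3} rests on the fact that
every solution of \eqref{HJ} decreases at most linearly.

\begin{rem}
Let $p=2$, $s=\frac12$, and normalize the operator to have symbol $|\xi|$. The
classical formula
$$C(\theta)=\frac{2\,\Gamma(\frac{N-\theta}{2})\Gamma(\frac{\theta+1}{2})}
{\Gamma(\frac{N-\theta-1}{2})\Gamma(\frac{\theta}{2})}$$
and the monotonicity in Lemma~\ref{Lpower} give
$\lambda_*=\lim_{\theta\downarrow0}C(\theta)/\theta
=\sqrt\pi\,\Gamma(\frac N2)/\Gamma(\frac{N-1}2)$. This equals $1$ for $N=2$ and
exceeds $1$ for $N\geq3$. Hence $(-\Delta)^{1/2}u\geq|\na u|$ has the Liouville
property in the plane, but in no higher dimension.
\end{rem}

Section~\ref{S2} contains the definition of solution and the estimates for our
barriers. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in
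Sections~\ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminary}\label{S2}

We denote by $B_r$ the open ball of radius $r$ centered at $0$, and by $e$ a
fixed unit vector. The letters $c$ and $K$ stand for positive constants that
may change from line to line. The tail space $\tail$ consists of the measurable
functions $v$ with $\int_{\Rn}|v(y)|^{p-1}(1+|y|)^{-N-sp}\dy<\infty$.

We use the same notion of solution as \cite{BBS}, which comes from Korvenp\"a\"a,
Kuusi and Lindgren \cite{KKL}. Call $\varphi\in C^2(B_\rho(x_0))$
\emph{admissible at} $x_0$ if $\na\varphi(x_0)\neq0$, or if $p>\frac2{2-s}$, or
if $x_0$ is an isolated critical point of $\varphi$ and, for some
$\beta>\frac{sp}{p-1}$,
$$\sup_{d(x)>0}\left[\frac{\min\{d(x),1\}^{\beta-1}}{|\na\varphi(x)|}
+\frac{|D^2\varphi(x)|}{d(x)^{\beta-2}}\right]<\infty,$$
where $d$ is the distance to the set of critical points of $\varphi$.

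\begin{defi}\label{Def}
Let $u:\Rn\to\R$ be lower semicontinuous with $u_-\in\tail$, and let $u\geq0$
if $t>0$. We call $u$ a \emph{viscosity solution} of \eqref{E} if
$$\fp\varphi_\rho(x_0)\geq\lambda\,u(x_0)^t|\na\varphi(x_0)|^m$$
whenever $\varphi\in C^2(B_\rho(x_0))$ is admissible at $x_0$,
$\varphi(x_0)=u(x_0)$ and $\varphi\leq u$ in $B_\rho(x_0)$. Here $\varphi_\rho$
equals $\varphi$ in $B_\rho(x_0)$ and $u$ elsewhere.
\end{defi}

From now on, solution means viscosity solution. The precise class of admissible
functions will not matter. Our Liouville theorems only use test functions with
$\na\varphi(x_0)\neq0$, and our examples satisfy the required inequality for
every $\varphi$ for which the principal value exists.

Since $J_p$ is increasing, we have
\begin{equation}\label{mono}
\psi_1\leq\psi_2\ \text{ in }\Rn,\quad\psi_1(x)=\psi_2(x)
\quad\Longrightarrow\quad\fp\psi_1(x)\geq\fp\psi_2(x),
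\end{equation}
provided both principal values exist. The inequality is strict if they are
finite and $\psi_1<\psi_2$ on a set of positive measure.

The first lemma is a version of the estimates in \cite[Section~3]{KKL}.

\begin{lemma}\label{Llocal}
{\rm (i)} Let $\psi\in C^2(B_\rho(x))$ and $\xi=\na\psi(x)\neq0$. Suppose that
$|D^2\psi|\leq\Lambda$ in $B_\rho(x)$ and $\Lambda\rho\leq L|\xi|$. Then the
principal value below exists, and
$$\left|{\rm PV}\int_{B_\rho(x)}J_p(\psi(x)-\psi(y))\frac{\dy}{|x-y|^{N+sp}}
\right|\leq K|\xi|^{p-2}\Lambda\rho^{p-sp},\qquad K=K(N,s,p,L).$$

{\rm (ii)} Let $\psi_k\to\psi$ a.e.\ in $\Rn$ and in $C^2$ of a neighborhood of
$x$. If $\na\psi(x)\neq0$ and $|\psi_k|\leq h$ for some $h\in\tail$, then
$\fp\psi_k(x)\to\fp\psi(x)$.
\end{lemma}

\begin{proof}
Taylor's formula and the elementary inequality
$|J_p(\alpha+\beta)-J_p(\alpha)|\leq K(|\alpha|+|\beta|)^{p-2}|\beta|$ give,
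for $|z|<\rho$ with $\xi\cdot z\neq0$,
$$|J_p(\psi(x)-\psi(x+z))+J_p(\xi\cdot z)|\leq K\Lambda|z|^2
\begin{cases}(|\xi||z|)^{p-2}&\text{if }p\geq2,\\
|\xi\cdot z|^{p-2}&\text{if }p<2.\end{cases}$$
The term $J_p(\xi\cdot z)$ is odd in $z$ and does not contribute to the
principal value. As $p>1$, the function $\omega\mapsto|e\cdot\omega|^{p-2}$ is
integrable on the unit sphere, and (i) follows in polar coordinates.

In (ii), the integrals over $B_\rho(x)$ are $O(\rho^{p-sp})$ by (i), uniformly
for large $k$. The integrals over $B_\rho(x)^c$ converge by dominated
convergence. Let $k\to\infty$ and then $\rho\to0$.
\end{proof}

The next lemma takes the place of a comparison principle, and also provides a
way of checking examples.

\begin{lemma}\label{Ltouch}
{\rm (i)} Let $u$ solve \eqref{E}. Let $\psi\in\tail$ be of class $C^2$ near
$x_0$, with $\na\psi(x_0)\neq0$. If $u-\psi$ attains its minimum over $\Rn$ at
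$x_0$, then
$$\fp\psi(x_0)\geq\lambda\,u(x_0)^t|\na\psi(x_0)|^m.$$

{\rm (ii)} Let $u\in C(\Rn)\cap\tail$, with $u\geq0$ if $t>0$. Suppose that one
of the following holds at each point $x_0$:
\begin{itemize}
\item[(a)] $u$ is differentiable at $x_0$, $\fp u(x_0)$ exists in
$(-\infty,\infty]$, and \eqref{E} holds at $x_0$;
\item[(b)] $m>0$ and $u(x_0)=\max_{\Rn}u$.
\end{itemize}
Then $u$ is a viscosity solution of \eqref{E}.
\end{lemma}

\begin{proof}
For (i), apply Definition~\ref{Def} with $\varphi=\psi+u(x_0)-\psi(x_0)$. Since
$\varphi\leq\varphi_\rho$ with equality at $x_0$, the claim follows from
\eqref{mono}.

For (ii), let $\varphi$ be as in Definition~\ref{Def}, so that
$\varphi_\rho\leq u$ with equality at $x_0$. In case (a) we have
$\na\varphi(x_0)=\na u(x_0)$, and \eqref{mono} applies. In case (b),
$\varphi_\rho$ has a global maximum at $x_0$. Hence $\na\varphi(x_0)=0$ and
$\fp\varphi_\rho(x_0)\geq0$.
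\end{proof}

Formula \eqref{power} follows from Lemma~\ref{Llocal}(i) by scaling and
rotation invariance. The zero of $C$ at $a$ and the sign of $C$ are known, see
\cite{BMS} and \cite[Theorem~1.1]{DPQ}. We include a short proof, which also
gives the monotonicity that we need.

\begin{lemma}\label{Lpower}
The function $D(\theta)=C(\theta)/J_p(\theta)$ is continuous and strictly
decreasing on the set $(-\frac{sp}{p-1},\frac N{p-1})\setminus\{0\}$, and
$D(a)=0$. In particular, $D$ is positive and bounded on $(0,a)$, and
$$C(\theta)>0\ \text{ for }0<\theta<a,\qquad C(a)=0,\qquad
C(-\gamma)<0\ \text{ for }0<\gamma<\tfrac{sp}{p-1}.$$
\end{lemma}

\begin{proof}
We have $D(\theta)=\fp h_\theta(e)$, where
$h_\theta(y)=(|y|^{-\theta}-1)/\theta$. Continuity follows from
Lemma~\ref{Llocal}(ii). Moreover, $h_\theta(e)=0$, and $h_\theta(y)$ is strictly
increasing in $\theta$ when $|y|\neq0,1$. By \eqref{mono}, $D$ is strictly
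decreasing.

It remains to show that $C(a)=0$. Let $y^*=y/|y|^2$. Then $|e-y^*|=|e-y|/|y|$,
the Jacobian of $y\mapsto y^*$ has modulus $|y|^{-2N}$, and
$$J_p(1-|y^*|^{-a})=-|y|^{N-sp}J_p(1-|y|^{-a}).$$
Thus the integral of $J_p(1-|y|^{-a})|e-y|^{-N-sp}$ changes sign under the
inversion. The set $E_\delta=\{y:|y-e|^2<\delta^2|y|\}$ is invariant under the
inversion, so the integral over $E_\delta^c$ is zero. For small $\delta$, the
set $E_\delta$ lies between the balls $B_{\delta\pm2\delta^2}(e)$. The shell
between these balls has measure $O(\delta^{N+1})$, and the integrand is
$O(\delta^{p-1-N-sp})$ there. Hence the integral over $B_\delta(e)^c$ is
$O(\delta^{p-sp})$, which tends to $0$.
\end{proof}

Cutting off the singularity of a power increases the value of $\fp$ away from
the origin. We compensate for this by raising the function on a ball, a
standard device for nonlocal barriers (see, for example, \cite{IMS}).

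\begin{lemma}\label{Lcap}
There is $M=M(N,s,p)>2^a$ with the following property. Let
$f\in C^2(\Rn\setminus\{0\})$ be radial, with negative radial derivative and
$0<f(y)\leq\max\{1,|y|^{-a}\}$. Define
$$\widehat f(y)=\begin{cases}M&\text{if }|y|\leq\frac12,\\
f(y)&\text{if }|y|>\frac12.\end{cases}$$
Then $\fp\widehat f(x)<\fp f(x)$ for $|x|\geq1$.
\end{lemma}

\begin{proof}
For $|y|\leq\frac12$ and $|x|\geq1$ we have $|x|/2\leq|x-y|\leq2|x|$ and
$0<f(x)\leq1$. Therefore
\begin{align*}
\fp\widehat f(x)-\fp f(x)
&=\int_{B_{1/2}}\frac{J_p(f(y)-f(x))-J_p(M-f(x))}{|x-y|^{N+sp}}\dy\\
&\leq\frac1{|x|^{N+sp}}\left[2^{N+sp}\int_{B_{1/2}}|y|^{sp-N}\dy
-2^{-N-sp}|B_{1/2}|(M-1)^{p-1}\right].
\end{align*}
The bracket is negative for large $M$.
\end{proof}

We fix this $M$. Note that $\widehat f$ is upper semicontinuous and radially
nonincreasing, and that $0<\widehat f\leq M$. For $0<\theta\leq a$, let
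$\phi_\theta=\widehat f$ with $f(y)=|y|^{-\theta}$. Then
\begin{equation}\label{barrier}
\fp\phi_\theta(x)<C(\theta)|x|^{-\theta(p-1)-sp}\quad\text{for }|x|\geq1.
\end{equation}

\section{Proof of Theorem~\ref{T1}}\label{S3}

It is convenient to work with the parameters
$$q=t+m-(p-1),\qquad\sigma=sp-m.$$
Since $\sigma-aq=N-ta-m(a+1)$, condition \eqref{range} says that $\sigma\geq0$
and $\sigma\geq aq$. The excluded pair corresponds to $q=\sigma=0$.
Consequently, for $(q,\sigma)\neq(0,0)$,
\begin{equation}\label{equiv}
\eqref{range}\ \text{ holds}\quad\Longleftrightarrow\quad
\sigma-\theta q>0\ \text{ for all }\theta\in(0,a).
\end{equation}
For a nonnegative solution $u$ we write $\mu(r)=\min_{\bar B_r}u$, and we set
$c_0=2^{-a}/M$.

We begin with a Hadamard type estimate in the spirit of \cite{CL,FQ,DPQ}, and
its consequence at contact points.

\begin{lemma}\label{Llower}
Let $u\geq0$ solve \eqref{E}.
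\begin{itemize}
\item[(i)] For all $R>0$ and $x\in\Rn$ we have
$u(x)\geq M^{-1}\mu(R)\,\phi_a(x/R)$.
\item[(ii)] Either $u\equiv0$ or $u>0$ in $\Rn$.
\item[(iii)] If $\psi$ is radial and radially nonincreasing, and $u-\psi$
attains its minimum over $\Rn$ at $x_0\neq0$, then
$$u(x_0)\geq c_0\big(\psi(x_0/2)-\psi(x_0)\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\mu(R)>0$. Let $\psi=M^{-1}\mu(R)\phi_a(\cdot/R)$. The
function $u-\psi$ is lower semicontinuous, nonnegative on $\bar B_R$, and has a
nonnegative lower limit at infinity. If it took a negative value, it would
attain its minimum at some $x_0$ with $|x_0|>R$. Lemma~\ref{Ltouch}(i) would
then give $\fp\psi(x_0)\geq0$. This contradicts \eqref{barrier}, because
$C(a)=0$.

(ii) If $u$ is positive at some point, we translate that point to the origin.
Then $\mu(R)>0$ for small $R$ by lower semicontinuity, and (i) applies.

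(iii) Let $r=|x_0|$. For $|y|\leq r/2$,
$$u(y)\geq u(x_0)+\psi(y)-\psi(x_0)\geq\psi(x_0/2)-\psi(x_0).$$
Thus $\mu(r/2)\geq\psi(x_0/2)-\psi(x_0)$. On the other hand, (i) with $R=r/2$
gives $u(x_0)\geq c_0\,\mu(r/2)$.
\end{proof}

The following key lemma deals with contact points far from the origin. When
$t=0$, it does not require $u$ to be nonnegative.

\begin{lemma}\label{Lkey}
Let $u$ solve \eqref{E}, and fix $\theta\in(0,a)$,
$\gamma\in(0,\frac{sp}{p-1})$ and $\varepsilon>0$. There are $r_0>1$ and
$K_0>0$, independent of $\eta>0$, with the following property. If
$$u(x)-\varepsilon\phi_\theta(x)+\eta|x|^\gamma$$
attains its minimum over $\Rn$ at $x_0$, and $r=|x_0|\geq r_0$, then
\begin{equation}\label{key}
A^q\,r^\sigma\leq K_0,\qquad\text{where}\quad
A=\eta r^\gamma+\frac{\varepsilon\theta}{\gamma}\,r^{-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_0=(1+\theta/\gamma)^{1/\theta}$. We claim that
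\begin{equation}\label{tangent}
\phi_\theta(y)\geq r^{-\theta}-\frac\theta\gamma\,r^{-\theta}
\big((|y|/r)^\gamma-1\big)\quad\text{for all }y\in\Rn.
\end{equation}
For $|y|>\frac12$ this is the tangent line inequality at $\tau=1$ for the
convex function $\tau\mapsto\tau^{-\theta/\gamma}$, evaluated at
$\tau=(|y|/r)^\gamma$. For $|y|\leq\frac12$, the right-hand side is at most
$r^{-\theta}(1+\theta/\gamma)\leq1<M$.

The minimality of $x_0$ and \eqref{tangent} give
$$u(y)-u(x_0)\geq\varepsilon\big(\phi_\theta(y)-r^{-\theta}\big)
-\eta\big(|y|^\gamma-r^\gamma\big)\geq-A\big((|y|/r)^\gamma-1\big).$$
In other words, $u-\psi$ has a global minimum at $x_0$, where
$\psi(y)=-A(|y|/r)^\gamma$. By \eqref{power} and Lemma~\ref{Lpower},
$$\fp\psi(x_0)=|C(-\gamma)|A^{p-1}r^{-sp},\qquad|\na\psi(x_0)|=\gamma A/r.$$
Furthermore, $u(x_0)^t\geq(c_0(1-2^{-\gamma})A)^t$. This follows from
Lemma~\ref{Llower}(iii) if $t>0$, and is trivial if $t=0$. Now
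Lemma~\ref{Ltouch}(i) yields
$$|C(-\gamma)|A^{p-1}r^{-sp}\geq
\lambda\,c_0^t(1-2^{-\gamma})^t\gamma^mA^{t+m}r^{-m},$$
which is \eqref{key}.
\end{proof}

For the converse we use the profile $(1+|x|^2)^{-\theta/2}$, which is customary
in the local theory and appears in \cite{Liu} for $m=0$.

\begin{lemma}\label{Lexample}
Let $\theta\in(0,a)$ satisfy $\sigma\leq\theta q$, and let
$W(x)=(1+|x|^2)^{-\theta/2}$. Then there is $\lambda_0>0$ such that
$\fp W\geq\lambda_0W^t|\na W|^m$ at every point of $\Rn$.
\end{lemma}

\begin{proof}
Write $\log W(y)=\Phi(\log|y|)$, where
$\Phi(\tau)=-\frac\theta2\log(1+\exp(2\tau))$, and note that $\Phi''<0$. Fix
$x\neq0$ and put
$$r=|x|,\qquad\vartheta=-\Phi'(\log r)=\frac{\theta r^2}{1+r^2}\in(0,\theta),
\qquad P(y)=W(x)(|y|/r)^{-\vartheta}.$$
By concavity, $W\leq P$ with equality at $x$. Hence, by \eqref{mono},
\begin{equation}\label{WP}
\fp W(x)\geq\fp P(x)=C(\vartheta)W(x)^{p-1}r^{-sp}>0.
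\end{equation}

Suppose that $r\geq1$. Then $\vartheta\in[\theta/2,\theta]$, so
$C(\vartheta)\geq c$. Since $|\na W(x)|=\vartheta W(x)/r$ and $W(x)$ is
comparable to $r^{-\theta}$, we get
$$W(x)^t|\na W(x)|^m\leq K\,r^{\sigma-\theta q}\,W(x)^{p-1}r^{-sp}
\leq K\fp W(x).$$

Suppose that $0<r\leq1$. For $2\leq|y|\leq3$,
$$\log\frac{P(y)}{W(y)}=\int_{\log r}^{\log|y|}(\log|y|-\tau)|\Phi''(\tau)|
\,{\rm d}\tau\geq\int_0^{\log2}(\log2-\tau)|\Phi''(\tau)|\,{\rm d}\tau>0.$$
Thus $W(y)+c\leq P(y)\leq1$ for such $y$, with $c$ independent of $x$. As $J_p$
is continuous and strictly increasing on $[-1,1]$, we deduce
$$\fp W(x)-\fp P(x)\geq\int_{2\leq|y|\leq3}
\frac{J_p(W(x)-W(y))-J_p(W(x)-P(y))}{|x-y|^{N+sp}}\dy\geq c.$$
Together with \eqref{WP}, this gives $\fp W\geq c$ in $\bar B_1\setminus\{0\}$.
At the origin the integrand defining $\fp W$ is positive, so
$\fp W(0)\in(0,\infty]$. Since $W^t|\na W|^m$ is bounded, the lemma follows.
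\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assume \eqref{range}, and suppose that $u\geq0$ is a nonconstant solution.
Since $t\geq0$, the function $u-\inf u$ also solves \eqref{E}. By
Lemma~\ref{Llower}(ii) we may therefore assume that
\begin{equation}\label{normal}
u>0\ \text{ in }\Rn\quad\text{and}\quad\inf_{\Rn}u=0.
\end{equation}
Let $\varepsilon=\mu(1)/(2M)>0$. Because $C(\theta)\to0$ as $\theta\to a$, we
can fix $\theta\in[a/2,a)$ such that
\begin{equation}\label{theta}
C(\theta)\leq\lambda\,c_0^t\,(2^{a/2}-1)^t(a/2)^m\varepsilon^q.
\end{equation}
Put $w=u-\varepsilon\phi_\theta$. This function is lower semicontinuous and
bounded from below. It is positive on $\bar B_1$, and $\inf w\leq0$ by
\eqref{normal}.

\medskip
\noindent Case 1. Suppose that $w$ attains its infimum at a point $x_0$. Then
$r=|x_0|>1$, and Lemma~\ref{Llower}(iii) gives
$u(x_0)\geq c_0\varepsilon(2^\theta-1)r^{-\theta}$. By \eqref{barrier} and
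Lemma~\ref{Ltouch}(i),
$$C(\theta)\varepsilon^{p-1}r^{-\theta(p-1)-sp}>
\lambda\big(c_0\varepsilon(2^\theta-1)r^{-\theta}\big)^t
\big(\varepsilon\theta r^{-\theta-1}\big)^m,$$
that is,
$$C(\theta)>\lambda\,c_0^t\,(2^\theta-1)^t\theta^m\varepsilon^q\,
r^{\sigma-\theta q}.$$
Since $\theta\geq a/2$, and $r^{\sigma-\theta q}\geq1$ by \eqref{equiv}, this
contradicts \eqref{theta}.

\medskip
\noindent Case 2. Suppose that the infimum of $w$ is not attained. Fix
$\gamma\in(0,\frac{sp}{p-1})$. For $\eta>0$, let $x_\eta$ be a global minimum
point of $w+\eta|x|^\gamma$, and let $r_\eta=|x_\eta|$. For every $y\in\Rn$,
$$\inf w+\eta r_\eta^\gamma\leq w(x_\eta)+\eta r_\eta^\gamma
\leq w(y)+\eta|y|^\gamma.$$
It follows that $w(x_\eta)\to\inf w$ and $\eta r_\eta^\gamma\to0$ as
$\eta\to0$. A bounded subsequence of $(x_\eta)$ would produce a minimum point
of $w$, by lower semicontinuity. Hence $r_\eta\to\infty$. For small $\eta$,
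Lemma~\ref{Lkey} gives $A_\eta^q\,r_\eta^\sigma\leq K_0$, where
$$\frac{\varepsilon\theta}\gamma\,r_\eta^{-\theta}\leq A_\eta
=\eta r_\eta^\gamma+\frac{\varepsilon\theta}\gamma\,r_\eta^{-\theta}
\longrightarrow0.$$
If $q\geq0$, then
$A_\eta^q\,r_\eta^\sigma\geq c\,r_\eta^{\sigma-\theta q}\to\infty$ by
\eqref{equiv}. If $q<0$, then $A_\eta^q\,r_\eta^\sigma\geq A_\eta^q\to\infty$,
because $\sigma\geq0$. Either way we have a contradiction, and the Liouville
property is proved.

\medskip
Now assume that \eqref{range} fails. By \eqref{equiv}, some $\theta\in(0,a)$
satisfies $\sigma\leq\theta q$. Let $W$ and $\lambda_0$ be given by
Lemma~\ref{Lexample}. For $\kappa,R>0$, the function $u(x)=\kappa W(x/R)$
satisfies
$$\fp u\geq\lambda_0\,\kappa^{-q}R^{-\sigma}\,u^t|\na u|^m
\quad\text{at every point of }\Rn.$$
Since $(q,\sigma)\neq(0,0)$, we can arrange that
$\lambda_0\kappa^{-q}R^{-\sigma}=\lambda$. By Lemma~\ref{Ltouch}(ii), $u$ is
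also a viscosity solution of \eqref{E}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

In this section $m=sp$ and $t+m=p-1$. The theorem is a consequence of the
following criterion.

\begin{lemma}\label{Lcrit}
Inequality \eqref{E} has the Liouville property if and only if
\begin{equation}\label{crit}
C(\theta)<\lambda\theta^{sp}\quad\text{for all }\theta\in(0,a).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $C(\theta)\geq\lambda\theta^{sp}$ for some $\theta\in(0,a)$, and
let $u(x)=\min\{1,|x|^{-\theta}\}$. For $|x|>1$, \eqref{mono} gives
$$\fp u(x)\geq C(\theta)|x|^{-\theta(p-1)-sp}
\geq\lambda\,u(x)^t|\na u(x)|^{sp}.$$
On $\bar B_1$ the function $u$ takes its maximum value. So $u$ is a nonconstant
solution by Lemma~\ref{Ltouch}(ii).

Conversely, assume \eqref{crit} and suppose that there is a nonconstant
solution $u\geq0$. As before, we may assume \eqref{normal}. Let
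$\varepsilon=\mu(1)/M$ and
$$S=\{\theta\in(0,a]:u\geq\varepsilon\phi_\theta\text{ in }\Rn\},\qquad
\theta_*=\inf S.$$
Lemma~\ref{Llower}(i) shows that $a\in S$. Passing to the limit along $S$, we
obtain
\begin{equation}\label{star}
u(x)\geq\varepsilon|x|^{-\theta_*}\quad\text{for }|x|\geq1.
\end{equation}
In view of \eqref{normal}, this forces $\theta_*>0$. Then \eqref{crit} and
$C(a)=0$ imply that $C(\theta_*)<\lambda\theta_*^{sp}$. We will show that
$\theta_*-\delta\in S$ for some $\delta>0$, which is absurd.

Choose $\delta_0\in(0,\theta_*)$ with $\theta_*+\delta_0<\frac N{p-1}$. For
$\delta\in(0,\delta_0)$ and $\alpha\in[0,1]$, define
$$\Psi_{\delta,\alpha}(y)=|y|^{\delta-\theta_*}(1-\alpha+\alpha|y|)^{-2\delta}.$$
These functions are bounded by $\max\{1,|y|^{-\theta_*-\delta_0}\}$, which
belongs to $\tail$. As $\delta\to0$, they converge to $|y|^{-\theta_*}$ in
$C^2_{\rm loc}(\Rn\setminus\{0\})$, uniformly in $\alpha$. Applying
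Lemma~\ref{Llocal}(ii) along arbitrary sequences $\delta_k\to0$,
$\alpha_k\in[0,1]$, we see that
$\fp\Psi_{\delta,\alpha}(e)\to C(\theta_*)$ uniformly in $\alpha$. Also
$|\na\Psi_{\delta,\alpha}(e)|\to\theta_*$ uniformly in $\alpha$. Hence we can
fix $\delta$ such that
\begin{equation}\label{Psi}
\fp\Psi_{\delta,\alpha}(e)<\lambda|\na\Psi_{\delta,\alpha}(e)|^{sp}
\quad\text{for all }\alpha\in[0,1].
\end{equation}

For $R>0$, the function
$$f_R(y)=|y|^{\delta-\theta_*}(1+|y|/R)^{-2\delta}$$
satisfies the hypotheses of Lemma~\ref{Lcap}. The quotient $u/\widehat{f_R}$ is
positive and lower semicontinuous. By \eqref{star}, it tends to infinity as
$|x|\to\infty$. So it attains its minimum $\kappa>0$ at some point $x_0$, and
$u-\kappa\widehat{f_R}$ has the global minimum value $0$ at $x_0$.

Suppose that $r=|x_0|>1$. We apply Lemmas~\ref{Lcap} and \ref{Ltouch}(i). The
powers of $\kappa$ cancel because $t+sp=p-1$, and we get
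$$\fp f_R(x_0)>\fp\widehat{f_R}(x_0)\geq
\lambda f_R(x_0)^t|\na f_R(x_0)|^{sp}.$$
But $f_R(ry)=f_R(x_0)\Psi_{\delta,\alpha}(y)$ with $\alpha=r/(R+r)$. Dividing
the last inequality by $f_R(x_0)^{p-1}r^{-sp}$, we contradict \eqref{Psi}.

Therefore $|x_0|\leq1$, and so $\kappa\geq\mu(1)/M=\varepsilon$. This shows
that $u\geq\varepsilon\widehat{f_R}$ for every $R>0$. Letting $R\to\infty$, we
conclude that $\theta_*-\delta\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We have $\theta^{-sp}C(\theta)=\theta^tD(\theta)$. By Lemma~\ref{Lpower}, this
function is continuous, positive and bounded on $(0,a)$, so
$0<\lambda_*<\infty$. If $t>0$, it tends to $0$ at both ends of the interval.
Its supremum is then attained, and \eqref{crit} is equivalent to
$\lambda>\lambda_*$. If $t=0$, it is strictly decreasing. Its supremum is then
not attained, and \eqref{crit} is equivalent to $\lambda\geq\lambda_*$. The
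theorem now follows from Lemma~\ref{Lcrit}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S5}

Here $t=0$ and $m>0$. We first show that the gradient term limits how fast a
solution can decrease. The use of a test function that blows up at the boundary
of a ball is borrowed from the local boundedness estimate of Caffarelli and
Silvestre \cite[Theorem~5.1]{CS}.

\begin{lemma}\label{Llinear}
If $u$ solves \eqref{HJ}, then there is a constant $K$ such that
$u(x)\geq-K(1+|x|)$ in $\Rn$.
\end{lemma}

\begin{proof}
We may assume that $u(0)=0$. Set
$$\nu(R)=-\min_{\bar B_R}u,\qquad
T=\int_{\Rn}\frac{u_-(y)^{p-1}}{(1+|y|)^{N+sp}}\dy,$$
and fix $\beta\geq1$ with $(\beta+1)m\geq N+sp$. For $R\geq1$ and $L>0$, let
$$\psi(y)=-LR\,(1-|y|/R)^{-\beta},\qquad y\in B_R.$$
Since $u$ is bounded from below on $\bar B_R$, the function $u-\psi$ attains
its minimum over $B_R$ at some point $x_0$. We claim that $|x_0|\leq R/4$ if
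$L$ is large, independently of $R$.

Suppose that $|x_0|>R/4$, and put
$$d=1-|x_0|/R\in(0,\tfrac34),\qquad H=-\psi(x_0)=LRd^{-\beta},\qquad
\rho=\delta dR,$$
where $\delta\in(0,\frac18)$ will be chosen below. Comparing the values of
$u-\psi$ at $x_0$ and $0$, we find $u(x_0)+H\leq LR=d^\beta H\leq\frac34H$.
Thus $u(x_0)\leq-H/4$.

In $B_\rho(x_0)$ we have $R-|y|\geq dR/2$ and $|y|\geq dR/8$, so that
$|D^2\psi|\leq KH(dR)^{-2}$ there. Moreover,
$$|\na\psi(x_0)|=\frac{\beta H}{dR}=\beta Ld^{-\beta-1}.$$
Lemma~\ref{Llocal}(i) gives
\begin{equation}\label{near}
\left|{\rm PV}\int_{B_\rho(x_0)}\frac{J_p(\psi(x_0)-\psi(y))}{|x_0-y|^{N+sp}}
\dy\right|\leq K_1\delta^pH^{p-1}\rho^{-sp},
\end{equation}
with $K_1=K_1(N,s,p,\beta)$.

Next let $|y-x_0|\geq\rho$. Distinguishing the cases $u_-(y)\leq H/8$ and
$u_-(y)>H/8$, we see that
$$J_p(u(x_0)-u(y))\leq J_p(u_-(y)-H/4)\leq2u_-(y)^{p-1}-(H/8)^{p-1}.$$
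In addition, $1+|y|\leq2R+|y-x_0|\leq\frac3{\delta d}|y-x_0|$. Hence
\begin{equation}\label{far}
\int_{B_\rho(x_0)^c}\frac{J_p(u(x_0)-u(y))}{|x_0-y|^{N+sp}}\dy
\leq2\Big(\frac3{\delta d}\Big)^{N+sp}T-c_1H^{p-1}\rho^{-sp},
\end{equation}
with $c_1=c_1(N,s,p)>0$. Fix $\delta$ so that $K_1\delta^p\leq c_1$. Using
Definition~\ref{Def} with $\varphi=\psi+u(x_0)-\psi(x_0)$ in $B_\rho(x_0)$, and
adding \eqref{near} and \eqref{far}, we obtain
$$\lambda(\beta L)^md^{-(\beta+1)m}\leq2(3/\delta)^{N+sp}\,T\,d^{-N-sp}.$$
By the choice of $\beta$, this implies
$\lambda(\beta L)^m\leq2(3/\delta)^{N+sp}T$. We fix $L$ so large that the last
inequality is false, and the claim follows.

For $|y|\leq R/2$ we now have
$$u(y)\geq u(x_0)-\psi(x_0)+\psi(y)\geq-\nu(R/4)-2^\beta LR.$$
Thus $\nu(R/2)\leq\nu(R/4)+2^\beta LR$ for all $R\geq1$. Summing over dyadic
values of $R$ gives $\nu(R)\leq K(1+R)$.
\end{proof}

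\begin{lemma}\label{Lunbdd}
If $sp\leq p-1$, then \eqref{HJ} has a solution that is unbounded from below.
\end{lemma}

\begin{proof}
Let $\gamma=\frac{sp}{p-1}\in(0,1]$. Choose $\beta>\frac1{p-1}$ so close to
$\frac1{p-1}$ that $b=\beta(p-1)-1$ satisfies $0<b<\beta m$. Put
$g(r)=r^\gamma(\log r)^{-\beta}$, so that
$$g(r)^{p-1}r^{-sp}=(\log r)^{-1-b}.$$
There is $R_1\geq3$ such that
$$\frac\gamma2\leq\frac{rg'(r)}{g(r)}\leq\gamma\quad\text{and}\quad
r^2|g''(r)|\leq Kg(r)\qquad\text{for }r\geq R_1.$$
Let $v(x)=-g(\max\{|x|,R_1\})$. Since $b>0$, we have $v\in\tail$.

Fix $x$ with $r=|x|\geq2R_1$. By Lemma~\ref{Llocal}(i), the contribution of
$B_{r/2}(x)$ to $\fp v(x)$ is at most $Kg(r)^{p-1}r^{-sp}$ in absolute value.
For all $y$ we have $v(x)-v(y)\geq-g(r)$. If $|y|\geq4^{1/\gamma}r$, then
$g(|y|)\geq2g(r)$, so $v(x)-v(y)\geq g(|y|)/2$. For these $y$ we also have
$r/2\leq|x-y|\leq2|y|$. Altogether,
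\begin{align*}
\fp v(x)&\geq c\int_{4^{1/\gamma}r}^\infty g(\tau)^{p-1}\tau^{-1-sp}
\,{\rm d}\tau-Kg(r)^{p-1}r^{-sp}\\
&\geq c(\log r)^{-b}-K(\log r)^{-1-b}.
\end{align*}
On the other hand, $|\na v(x)|^m\leq(\log r)^{-\beta m}$ because
$\gamma\leq1$. Since $b<\beta m$, there is $R_2\geq2R_1$ such that
$\fp v\geq\lambda|\na v|^m$ for $|x|>R_2$.

Let $u=\min\{v,-g(R_2)\}$. By \eqref{mono}, $u$ satisfies the same pointwise
inequality for $|x|>R_2$, and it takes its maximum value on $\bar B_{R_2}$.
Lemma~\ref{Ltouch}(ii) shows that $u$ solves \eqref{HJ}. Clearly
$u(x)\to-\infty$ as $|x|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If \eqref{rangeHJ} fails, a nonconstant solution is given by
Lemma~\ref{Lunbdd} when $sp\leq p-1$, and by Theorem~\ref{T1} when $sp>p-1$.

Assume \eqref{rangeHJ}. With $q=m-(p-1)$ and $\sigma=sp-m$, it reads
$$\sigma+q>0\quad\text{and}\quad\sigma\geq aq.$$
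The first inequality gives $\sigma>0$ if $q\leq0$, and the second gives
$\sigma>0$ if $q>0$. So \eqref{range} holds and $(q,\sigma)\neq(0,0)$. Let $u$
solve \eqref{HJ}. If $u$ is bounded from below, then Theorem~\ref{T1}, applied
to $u-\inf u$, shows that $u$ is constant.

Suppose that $\inf u=-\infty$. Let $\theta=a/2$ and $w=u-\phi_\theta$, and fix
$\gamma\in(1,\frac{sp}{p-1})$. By Lemma~\ref{Llinear}, for each $\eta>0$ the
function $w+\eta|x|^\gamma$ attains its minimum at some point $x_\eta$. Put
$r_\eta=|x_\eta|$. Since $w(x_\eta)\leq w(y)+\eta|y|^\gamma$ for every $y$, we
have $w(x_\eta)\to-\infty$ as $\eta\to0$, and hence $r_\eta\to\infty$. Using
Lemma~\ref{Llinear} once more, we get
$$\eta r_\eta^\gamma\leq w(0)-w(x_\eta)\leq K(1+r_\eta).$$
Thus, for small $\eta$, Lemma~\ref{Lkey} with $\varepsilon=1$ gives
$$A_\eta^q\,r_\eta^\sigma\leq K_0,\qquad\text{where}\quad
c\,r_\eta^{-\theta}\leq A_\eta\leq Kr_\eta.$$
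If $q\geq0$, then $A_\eta^q\,r_\eta^\sigma\geq c\,r_\eta^{\sigma-\theta q}$,
which tends to infinity by \eqref{equiv}. If $q<0$, then
$A_\eta^q\,r_\eta^\sigma\geq c\,r_\eta^{\sigma+q}$, which also tends to
infinity. This contradiction finishes the proof.
\end{proof}

\end{document}
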